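\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bubbles along boundary geodesics]{Necklaces of negative bubbles along boundary geodesics for the Brezis--Nirenberg problem in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$-\Delta u=|u|^{4/3}u+\e u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
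where $\Omega\subset\R^5$ is smooth and bounded and $\e>0$ is small. Pistoia, Rago and Vaira conjectured that for all large $k$ there are solutions with one positive bubble near a minimum point of the Robin function and $k$ negative bubbles at distance $O(1/k)$ from the boundary. This was known in the ball. We prove it for an open and dense set of domains, and at every isolated minimum point when some component of $\partial\Omega$ is not simply connected. The negative bubbles line up along a closed geodesic of a metric on $\partial\Omega$ defined by the Poisson kernel, and we determine their asymptotic spacing and their distance from the boundary.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Brezis--Nirenberg problem \cite{BN}
\begin{equation}\label{pb}
-\Delta u=|u|^{4/3}u+\e u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\Sigma:=\partial\Omega,
\end{equation}
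in a smooth bounded domain $\Omega\subset\R^5$. As $\e\to0^+$ its solutions may blow up, with profile given by the bubbles
$$U_{\delta,\xi}(x)=15^{3/4}\,\delta^{3/2}(\delta^2+|x-\xi|^2)^{-3/2}.$$
We write $PU_{\delta,\xi}$ for their projections onto $H^1_0(\Omega)$. The blow-up points are governed by the Dirichlet Green function, normalized as $G(x,y)=|x-y|^{-3}-H(x,y)$, and by the Robin function $\tau(x)=H(x,x)$.

Positive solutions with one bubble concentrate at critical points of $\tau$ (\cite{Han}, \cite{Rey}), and positive solutions with several bubbles were found in \cite{MuPi}. For sign-changing solutions, the reduction to a finite dimensional problem is available for any number of bubbles and any signs (\cite{MiPi}, see also \cite{BMP}). The difficulty is to find critical points of the reduced energy. One positive and one negative bubble can be placed in any domain \cite{MiPi}. The constructions with three or more distinct blow-up points that we know of require symmetry or a special shape, such as a dumbbell (\cite{MiPi}, \cite{PRV4}, \cite{PRV}, \cite{Rago}).

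In the ball of $\R^5$, Pistoia, Rago and Vaira \cite{PRV} constructed a solution with a positive bubble at the centre and $k$ negative bubbles on a regular polygon, for every $k\ge2$. The polygon lies at distance $O(1/k)$ from the boundary. They proposed the following extension.

\medskip
\noindent{\bf Conjecture} (\cite[Conjecture 1.9]{PRV}). {\it Let $\Omega\subset\R^5$ be a smooth bounded domain and $\xi_0$ a minimum point of $\tau$. For every large $k$ and every small $\e$, problem \eqref{pb} has a solution with one positive and $k$ negative bubbles, which concentrate as $\e\to0$ at distinct points $\xi_0^{(k)},\dots,\xi_k^{(k)}\in\Omega$. As $k\to\infty$, $\xi_0^{(k)}\to\xi_0$ and $\max_{j\geq1}\dist(\xi_j^{(k)},\Sigma)=O(1/k)$.}
\medskip

Our purpose is to identify what replaces the polygon when there is no symmetry, and to prove the conjecture for generic domains. Let $\nu$ be the inner unit normal and $g_\Sigma$ the induced metric of $\Sigma$. For $\xi\in\Omega$ set
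$$K_\xi=\partial_\nu G(\xi,\cdot)>0,\qquad g_\xi=K_\xi^{4/5}\,g_\Sigma .$$
Up to a constant, $K_\xi$ is the Poisson kernel. Closed geodesics will be parametrized on $\R/\Z$ with constant speed. We consider a family $\cK$ of closed geodesics of $g_{\xi_0}$, all of the same length $L>0$, which satisfies one of the following hypotheses.

\begin{enumerate}
\item[(H1)] $\cK$ is a compact connected critical manifold of the energy, nondegenerate in the sense of Bott, and its elements are simple curves.
\item[(H2)] Some component of $\Sigma$ is not simply connected, and $\cK$ is the set of all shortest noncontractible closed geodesics.
\end{enumerate}

The shifts of one simple nondegenerate closed geodesic satisfy (H1), and so do the great circles when $\Omega$ is a ball centred at $\xi_0$. In case (H2) the set $\cK$ is nonempty and compact. Its elements are simple, since a self-intersection would split the curve into two shorter loops, one of them noncontractible.

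Finally, let $a_*$ be the unique positive solution (see Lemma \ref{root}) of
\begin{equation}\label{astar}
\sum_{n\in\Z}\Big(\frac{2}{(n^2+a^2)^{3/2}}+\frac{3a^2}{(n^2+a^2)^{5/2}}\Big)=4\sum_{n\ge1}\frac1{n^3}.
\end{equation}

\begin{theorem}\label{th1}
Let $\xi_0$ be a strict local minimum point of $\tau$ and assume {\rm(H1)} or {\rm(H2)}. There is $k_0$ such that, for every $k\ge k_0$ and $0<\e<\e_k$, problem \eqref{pb} has a solution
$$u_\e=PU_{d_0^\e\e,\,\xi_0^\e}-\sum_{j=1}^kPU_{d_j^\e\e,\,\xi_j^\e}+\phi_\e,\qquad \|\phi_\e\|_{H^1_0(\Omega)}\to0\ \hbox{ as }\e\to0 .$$
For fixed $k$, the $d_j^\e$ stay in a compact subset of $(0,\infty)$, and every limit point $(\xi_0^{(k)},\dots,\xi_k^{(k)})$ of $(\xi_0^\e,\dots,\xi_k^\e)$ consists of distinct points of $\Omega$. Moreover, for any choice of these limit points, as $k\to\infty$:
\begin{enumerate}
\item[\rm(i)] $\xi_0^{(k)}\to\xi_0$;
\item[\rm(ii)] there are $\gamma_k\in\cK$ such that, uniformly in $j\in\{1,\dots,k\}$ (taken mod $k$),
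$$\xi_j^{(k)}=\gamma_k(j/k)+o(1),\qquad k\,|\xi_{j+1}^{(k)}-\xi_j^{(k)}|=\ell_j+o(1),$$
$$k\dist(\xi_j^{(k)},\Sigma)=\frac{a_*}2\,\ell_j+o(1),\qquad\hbox{where }\ \ell_j=L\,K_{\xi_0}(\gamma_k(j/k))^{-2/5}.$$
\end{enumerate}
\end{theorem}

Our second result shows that these hypotheses hold generically. We use the $C^\infty$ topology on domains: the neighbours of $\Omega$ are bounded by the normal graphs over $\Sigma$ of functions that are small in $C^\infty(\Sigma)$.

\begin{theorem}\label{th2}
For an open and dense set of smooth bounded domains in $\R^5$, every minimum point $\xi_0$ of $\tau$ is nondegenerate and $g_{\xi_0}$ has a simple nondegenerate closed geodesic. In particular, the conjecture holds for these domains.
\end{theorem}

\begin{remark}\rm
We do not prove the conjecture for every domain. Two situations remain open: a minimum point which is not isolated, and a boundary with simply connected components for which no family satisfies (H1). Simplicity of the geodesics is needed in our argument, because two strands of bubbles would interact at leading order at a crossing.
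\end{remark}

In the unit ball, Theorem \ref{th1} gives $k\dist(\xi_j^{(k)},\Sigma)\to\pi a_*\in(3.9,4.2)$. This agrees with the value close to $4$ observed numerically in \cite{PRV}.

The proof combines two reductions with a topological argument. The first reduction is the known one, and leads to a function of $6(k+1)$ variables. The second, which is uniform in $k$, leaves a function of a fixed number of variables and converges to a geodesic problem. Both are described in Section 2. In Section 3 we find critical points that survive $C^1$-small perturbations, and in Section 4 we prove Theorem \ref{th2}. The estimates are collected in Appendices A and B. The main one is Lemma \ref{symbol}, which says that a straight chain of bubbles in a half-space has no resonant frequency. This is why all large $k$ are allowed.

Several ideas come from earlier work. The number of peaks was used as a large parameter in \cite{WY}, and a ring of negative bubbles around a positive one appears in \cite{DMPP}. Chains of peaks without symmetry were treated in \cite{AMW} and, by an intermediate reduction, in \cite{DWY}. A different type of concentration on boundary geodesics was found in \cite{DMP}. Passing from a lattice to a continuum through the Fourier symbol of the Hessian is familiar from the Cauchy--Born rule \cite{EM}. We also use broken geodesics \cite{Mil} and isolating blocks \cite{Con}.

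\medskip
\noindent{\bf NOTATION}: $C$ and $c$ denote positive constants independent of $k$. Unless otherwise stated, $o(1)$ refers to $k\to\infty$. Sequences carry the supremum norm.

\section{The reduction scheme}

Let $\eta=(\lambda,\xi)\in(0,\infty)\times\Omega$ describe the positive bubble and $(q_j,x_j)\in(0,\infty)\times\Omega$ the negative ones, all the points being distinct. Define
$$\varphi(\eta)=\tfrac12\tau(\xi)\lambda^2-\tfrac34\lambda^{4/3},$$
$$\Psi_k=\varphi(\eta)+\sum_{j=1}^k\Big(\lambda q_jG(\xi,x_j)+\tfrac12\tau(x_j)q_j^2-\tfrac34q_j^{4/3}\Big)-\sum_{i<j}q_iq_jG(x_i,x_j).$$
We use the following known result (\cite{MiPi}, \cite{MuPi}, \cite{BMP}; see also \cite[Sections 1 and 2]{PRV}). The constants in $\Psi_k$ have been normalized by a dilation of $(\lambda,q)$.

\begin{lemma}\label{LS}
There is a constant $c_1>0$ with the following property. Fix $k$ and a compact set $\mathcal C$ of parameters. For small $\e$ there are $C^1$ functions $\Psi_{k,\e}$, with $\Psi_{k,\e}\to\Psi_k$ in $C^1(\mathcal C)$ as $\e\to0$, such that each critical point of $\Psi_{k,\e}$ in the interior of $\mathcal C$ yields a solution
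$$PU_{c_1\lambda^{2/3}\e,\,\xi}-\sum_{j=1}^kPU_{c_1q_j^{2/3}\e,\,x_j}+\phi_\e$$
of \eqref{pb}, where $\|\phi_\e\|_{H^1_0}\to0$ uniformly on $\mathcal C$.
\end{lemma}

Since $\min_\lambda\varphi(\lambda,\xi)=-\frac14\tau(\xi)^{-2}$, the point $\eta_0=(\tau(\xi_0)^{-3/2},\xi_0)$ is a strict local minimum point of $\varphi$.

For $Y\in\Sigma$ let $x(Y,d)=Y+d\,\nu(Y)$. We set
$$q_j=k^{-4}\mu_j,\qquad x_j=x(Y_j,h_j/k),\qquad z=(\mu_j,h_j,Y_j)_{j\in\Z/k\Z},$$
and define $\cE_k$ by
\begin{equation}\label{split}
\Psi_k=\varphi(\eta)+k^{-4}\cE_k(\eta,z).
\end{equation}

Suppose that $\mu_j$, $h_j$ and $k(Y_{j+1}-Y_j)$ are nearly equal to $\mu$, $h$ and $e\in T_Y\Sigma$ for points near $Y$. We shall see that each such point contributes about $f/k$ to $\cE_k$, where
\begin{equation}\label{f}
f=\kappa\mu h-\frac{\mu^2}{2|e|^3}D\Big(\frac{2h}{|e|}\Big),\qquad \kappa=\lambda K_\xi(Y),
\end{equation}
$$D(a)=2\sum_{n\ge1}n^{-3}-\sum_{n\in\Z}(n^2+a^2)^{-3/2}.$$
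For $\mu,h>0$, the equations $\partial_\mu f=\partial_hf=0$ force $a=2h/|e|$ to solve $aD'(a)=2D(a)$, which is \eqref{astar}. In particular $D(a_*)>0$. Hence their only solution is
\begin{equation}\label{mh}
h^*=\frac{a_*}{2}|e|,\qquad \mu^*=\frac{\kappa h^*|e|^3}{D(a_*)},
\end{equation}
and the critical value is
\begin{equation}\label{lagr}
\cL(\eta,Y,e)=c_*\lambda^2K_\xi(Y)^2|e|^5=c_*\lambda^2|e|_{g_\xi}^5,\qquad c_*=\frac{a_*^2}{8D(a_*)}.
\end{equation}
The extremals of $\int\cL$ are the constant speed geodesics of $g_\xi$.

Accordingly, for $\gamma\in\cK$ let $z^\gamma$ be the configuration with $Y_j=\gamma(j/k)$ and with $(\mu_j,h_j)$ given by \eqref{mh} at $\eta=\eta_0$, $Y=\gamma(j/k)$, $e=\gamma'(j/k)$. We write $\|z-\tilde z\|$ for the largest difference between the values of $\mu_j$, $h_j$, $Y_j$ and $k(Y_{j+1}-Y_j)$ in two configurations.

Given an integer $M$, let $i_m=\lfloor mk/M\rfloor$. We call $\yy=(Y_{i_0},\dots,Y_{i_{M-1}})\in\Sigma^M$ the \emph{nodes} of $z$. The configuration $z$ is \emph{partially critical} if it is a critical point of $\cE_k(\eta,\cdot)$ among the configurations with the same nodes. Put
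$$\yy^\gamma=(\gamma(m/M))_{m},\qquad \cK_M=\{\yy^\gamma:\gamma\in\cK\},$$
$$F(\eta,\yy)=c_*\lambda^2M^4\sum_{m\in\Z/M\Z}\dist_{g_\xi}(y_m,y_{m+1})^5 .$$
Thus $F$ is the action of the broken geodesic with vertices $\yy$. It is smooth near $\{\eta_0\}\times\cK_M$ if $M$ is large.

\begin{proposition}\label{red}
Fix $M$ sufficiently large. There is a neighbourhood $\mathcal U$ of $\{\eta_0\}\times\cK_M$ such that, for all large $k$, there is a smooth map $(\eta,\yy)\in\mathcal U\mapsto z_k(\eta,\yy)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $z_k(\eta,\yy)$ has nodes $\yy$ and is partially critical. The Hessian of $\cE_k(\eta,\cdot)$ at fixed nodes is nondegenerate at this point.
\item[\rm(b)] If $\yy^\gamma$ is a point of $\cK_M$ nearest to $\yy$, then, uniformly in $\mathcal U$,
$$\|z_k(\eta,\yy)-z^\gamma\|\le C\big(|\eta-\eta_0|+|\yy-\yy^\gamma|\big)+o(1).$$
\item[\rm(c)] The functions $F_k(\eta,\yy)=\cE_k(\eta,z_k(\eta,\yy))$ satisfy $|\nabla_\eta F_k|\le C$ and $\nabla_\yy F_k\to\nabla_\yy F$ uniformly in $\mathcal U$.
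\end{enumerate}
\end{proposition}

The proof is given in Appendix B.

\section{A topological argument: proof of Theorem \ref{th1}}

Let $N=\{\rho_1\le0,\dots,\rho_s\le0\}$ be a compact subset of a manifold, defined by smooth functions $\rho_i$. Call the sets $N\cap\{\rho_i=0\}$ its faces, and let $\partial N$ be their union. We say that $N$ is an \emph{essential block} for a $C^1$ function $W$ if there is a smooth vector field $X$ near $N$ such that:
\begin{enumerate}
\item[(B1)] $XW<0$ on $\partial N$;
\item[(B2)] for each $i$, either $X\rho_i>0$ on the whole $i$-th face or $X\rho_i<0$ on the whole $i$-th face;
\item[(B3)] $H_*(N,N^-;\Z_2)\ne0$, where $N^-$ is the union of the faces with $X\rho_i>0$.
\end{enumerate}

\begin{lemma}\label{block}
If $N$ is an essential block for $W$, then every function sufficiently close to $W$ in $C^1(N)$ has a critical point in the interior of $N$.
\end{lemma}

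\begin{proof}
Such a function $\widetilde W$ still satisfies (B1), so it has no critical point on $\partial N$. Suppose it has none in $N$. A partition of unity gives a smooth field $Z$, equal to $X$ near $\partial N$, with $Z\widetilde W<0$ on $N$. Every orbit of $Z$ leaves $N$ in finite time. By (B2) it can leave only through the closed set $N^-$, and it leaves at once from any point of $N^-$. Hence the exit time is continuous and $N^-$ is a deformation retract of $N$. This contradicts (B3).
\end{proof}

Fix a neighbourhood $\mathcal V\subset\mathcal U$ of $\{\eta_0\}\times\cK_M$. We build an essential block for $\Psi_k$ in three steps.

\subsection{The nodes}
We claim that $F_0=F(\eta_0,\cdot)$ has essential blocks $N_2$ in arbitrarily small neighbourhoods of $\cK_M$.

Assume (H1). At a closed geodesic, the Hessian of $\int|\gamma'|^5$ splits into a normal and a tangential part. Each is a positive multiple of the corresponding part of the Hessian of the energy, so the two Hessians have the same kernel. The restriction to broken geodesics preserves this kernel, as in \cite[\S\S15--16]{Mil}. Therefore $\cK_M$ is a nondegenerate critical manifold of $F_0$. By the Morse--Bott lemma, $F_0=\mathrm{const}+|v_+|^2-|v_-|^2$ on its normal bundle. Take $N_2=\{|v_+|\le r,\ |v_-|\le r\}$ and the field $X_2=(-v_+,v_-)$. Condition (B3) follows from the Thom isomorphism.

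Assume (H2). Broken geodesics with vertices close to $\cK_M$ are noncontractible. By H\"older's inequality, $F_0\ge c_*\lambda_0^2L^5$ near $\cK_M$, where $\lambda_0=\tau(\xi_0)^{-3/2}$, with equality exactly on $\cK_M$. Take as $N_2$ the part near $\cK_M$ of the sublevel set of a slightly larger regular value, and $X_2=-\nabla F_0$. Here $N_2^-=\emptyset$.

\subsection{The positive bubble}
Let $N_1$ be the part near $\eta_0$ of a sublevel set of $\varphi$, at a regular value slightly above $\varphi(\eta_0)$. We take $N_2$, and then $N_1$, so small that $N=N_1\times N_2\subset\mathcal V$ and $X_2F(\eta,\cdot)\le-2c<0$ on $N_1\times\partial N_2$. Consider
$$W_k(\eta,\yy)=\varphi(\eta)+k^{-4}F_k(\eta,\yy),\qquad X=(-\nabla\varphi,X_2).$$
By Proposition \ref{red}(c), for large $k$,
$$XW_k=-|\nabla\varphi|^2+O(k^{-4})<0\quad\hbox{on }\partial N_1\times N_2,$$
$$XW_k\le-|\nabla\varphi|^2+Ck^{-4}|\nabla\varphi|-ck^{-4}\le Ck^{-8}-ck^{-4}<0\quad\hbox{on }N_1\times\partial N_2 .$$
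The exit set is $N_1\times N_2^-$. By the K\"unneth formula, $N$ is an essential block for $W_k$. After multiplying $X$ by a cut-off function equal to $1$ near $\partial N$, we may assume $XW_k\le0$ on all of $N$.

\subsection{The remaining variables}
Now fix $k$. The map $(\eta,z)\mapsto(\eta,\yy)$ is a submersion, and $z_k$ defines a section of it made of nondegenerate critical points along the fibres. By the Morse lemma with parameters, a neighbourhood of this section is identified with a neighbourhood of the zero section of a Euclidean bundle $E_+\oplus E_-$, in such a way that
\begin{equation}\label{morse}
\Psi_k=W_k(\eta,\yy)+|v_+|^2-|v_-|^2 .
\end{equation}
For small $r$ let $\widetilde N=\{(\eta,\yy)\in N,\ |v_+|\le r,\ |v_-|\le r\}$. Lift $X$ by means of metric connections on $E_\pm$ and add the field $(-v_+,v_-)$. The resulting field $\widetilde X$ satisfies
$$\widetilde X\Psi_k=XW_k-2|v_+|^2-2|v_-|^2<0\quad\hbox{on }\partial\widetilde N .$$
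Its exit set is the union of $\{|v_-|=r\}$ and the part of $\widetilde N$ over $N^-$. The Thom isomorphism shows that $\widetilde N$ is an essential block for $\Psi_k$.

\medskip
\noindent{\bf Proof of Theorem \ref{th1} completed.}
The construction works for each $\mathcal V$ once $k$ is large. We may therefore use neighbourhoods $\mathcal V_k$ which shrink to $\{\eta_0\}\times\cK_M$ sufficiently slowly. Lemmas \ref{LS} and \ref{block} give, for $\e<\e_k$, a solution whose parameters lie in the compact set $\widetilde N$.

Any limit point of these parameters as $\e\to0$ is a critical point of $\Psi_k$. By \eqref{morse} it has $v_\pm=0$, so it equals $(\eta,z_k(\eta,\yy))$ for some $(\eta,\yy)\in\mathcal V_k$. This proves (i). By Proposition \ref{red}(b), $\|z_k(\eta,\yy)-z^{\gamma_k}\|\to0$ for suitable $\gamma_k\in\cK$. Since $|\gamma_k'|=LK_{\xi_0}(\gamma_k)^{-2/5}$, statement (ii) follows from \eqref{mh}. \hfill$\Box$

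\section{Generic domains: proof of Theorem \ref{th2}}

Nondegenerate minimum points and simple nondegenerate closed geodesics persist under small deformations. Also, the minimum points for a nearby domain are close to those for $\Omega$. So the property is open, and we have to prove density.

We follow the transversality scheme of \cite{Wh}. For generic Riemannian metrics, simplicity of closed geodesics is proved in \cite{Rad}. The new point here is that we can change $g_\xi$ only by deforming the domain.

Choose $\theta_j\in C^\infty(\Sigma)$ with dense span and $\|\theta_j\|_{C^j}\le1$. For small $t\in\ell^1$, let $\Omega_t$ be bounded by the normal graph of $\sum t_j\theta_j$. Then $\Omega_t\to\Omega$ in $C^\infty$ as $t\to0$, and the Green function depends smoothly on $t$. At each $t$, the available normal velocities are dense in $C^\infty(\partial\Omega_t)$. If the boundary moves with outer normal velocity $v$, Hadamard's formula reads
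\begin{equation}\label{had}
\dot G(x,x')=c_2\int_\Sigma v\,K_xK_{x'},\qquad c_2=(3|S^4|)^{-1}.
\end{equation}
Below we drop the index $t$ when computing derivatives.

\subsection{The Robin function}
This step is known \cite{MiPi2}, and we recall the argument. By \eqref{had}, the variation of $\nabla\tau(\xi)$ is $-2c_2\int v\,K_\xi\nabla_\xi K_\xi$. These vectors span $\R^5$. Otherwise $e\cdot\nabla_\xi K_\xi\equiv0$ for some $e\ne0$, and differentiating the Poisson formula for the function $x\mapsto e\cdot x$ would give $|e|^2=0$. By the Sard--Smale theorem, $\tau$ is a Morse function for a residual set of $t$.

We may thus assume that $\Omega$ has finitely many minimum points of $\tau$, all nondegenerate. It suffices to treat one of them. It continues to a smooth branch $\xi(t)$, with $\dot\xi=\int_\Sigma v\,\omega$ for a smooth vector function $\omega$. Let $g^t$ be the metric of $\partial\Omega_t$ associated with $\xi(t)$.

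\subsection{The geodesics}
The prime closed geodesics of all the metrics $g^t$ are covered by countably many charts. In each chart, curves are written as normal graphs $w\in C^2$ over a fixed immersed curve. The geodesic equation becomes $Q(t,w)=0$, where $Q$ is smooth with values in $C^0$. At a solution $\gamma$, the derivative $D_wQ$ is the normal Jacobi operator, which is Fredholm of index $0$. We also consider the system
\begin{equation}\label{cross}
Q(t,w)=0,\qquad \gamma_w(s_1)=\gamma_w(s_2),\qquad s_1\ne s_2,
\end{equation}
whose index in $(w,s_1,s_2)$ is $2-4=-2$.

We claim that, at prime geodesics, the full linearizations of $Q=0$ and of \eqref{cross} are onto. Otherwise there is a nonzero element of the cokernel. Testing it with variations of $w$ shows that its first component is a continuous normal field $J$ along $\gamma$, which solves the Jacobi equation away from $s_1,s_2$. We have $J\not\equiv0$. Indeed, if $J\equiv0$, variations of $w$ and $s_1$ near $s_1$ show that the second component vanishes too.

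Testing with variations of $t$, and using density, we find that the first variation of length in the direction $J$ has zero derivative along every smooth deformation of the boundary. Consider deformations that vanish near $\gamma$. Near $\gamma$ they change the metric only through $K=K_{\xi(t)}$, so that
\begin{equation}\label{ann}
\int_\gamma\partial_J\big(\dot K/K\big)\,ds=0 .
\end{equation}
Let $\mathcal N(y,z)=\partial_{\nu(y)}\partial_{\nu(z)}G(y,z)$. By \eqref{had}, for $y$ near $\gamma$,
$$\dot K(y)=c_2\int_\Sigma v(z)K(z)\mathcal N(y,z)\,dz+\nabla_\xi K_\xi(y)\cdot\int_\Sigma v\,\omega .$$
Since $v$ is arbitrary away from $\gamma$, \eqref{ann} implies that
$$I(z)=\int_\gamma\partial_J\big(\mathcal N(\cdot,z)/K\big)\,ds$$
is bounded on $\Sigma\setminus\gamma$.

A prime closed geodesic has finitely many self-intersections. Pick a point of $\gamma$ which is not one of them and at which $J\ne0$. Let $z_r$ be the point at distance $r$ from it in the direction $J$. By Lemma \ref{green}(iii), for some $c>0$,
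$$I(z_r)=c\int_\R\frac{r\,ds}{(r^2+s^2)^{7/2}}+o(r^{-5})\longrightarrow\infty\quad\hbox{as }r\to0 .$$
This contradiction proves the claim.

By the Sard--Smale theorem, for a residual set of small $t$ all prime closed geodesics of $g^t$ are nondegenerate, and \eqref{cross} has no solution because its index is negative. So they are simple. At least one of them exists, by the theorem of Lyusternik and Fet (see \cite{Kl}). \hfill$\Box$

\appendix
\section{The basic estimates}

\subsection{The Green function near the boundary}
Let $\gamma\in\cK$. Since $\gamma$ is simple and $\Sigma$ is orientable, there are tubular coordinates $Y=(t,w)\in\R/\Z\times B^3_\rho$ on $\Sigma$, with $\rho<1$ and $\gamma(t)=(t,0)$. In these coordinates $\gamma'=\bar e:=(1,0,0,0)$. By compactness of $\cK$, all estimates below are uniform in $\gamma$.

Let $|w|\le\rho/3$ and $|e-\bar e|\le\rho/3$, and let $h,h'$ range in a fixed compact subinterval of $(0,\infty)$. For $1\le n\le k/2$ define
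$$G_{k,n}(Y,e,h,h')=k^{-3}G\big(x(Y,h/k),\,x(Y+ne/k,h'/k)\big),$$
$$\tau_k(Y,h)=k^{-3}\tau(x(Y,h/k)).$$
With $|e|$ now measured by $g_\Sigma$ at $Y$, set
$$G_{\infty,n}=\big(n^2|e|^2+(h-h')^2\big)^{-3/2}-\big(n^2|e|^2+(h+h')^2\big)^{-3/2}.$$

\begin{lemma}\label{green}
For every $m$ the following statements hold.
\begin{enumerate}
\item[\rm(i)] $\|G_{k,n}\|_{C^m}\le C_mn^{-5}$ for large $k$ and $1\le n\le k/2$.
\item[\rm(ii)] $G_{k,n}\to G_{\infty,n}$ for fixed $n$, and $\tau_k\to(2h)^{-3}$, both in $C^m$.
\item[\rm(iii)] As $|y-z|\to0$ on $\Sigma$, $\mathcal N(y,z)=O(|y-z|^{-5})$ and
$$\nabla_y\mathcal N(y,z)=-30\,\frac{y-z}{|y-z|^{7}}+o(|y-z|^{-6}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For small $s\in\R^4$, let $\Phi_s$ be a smooth family of diffeomorphisms of $\overline\Omega$ with $\Phi_0=\mathrm{id}$ and $\Phi_s(x(Y,d))=x(Y+s,d)$ for $|w|\le2\rho/3$ and small $d$. Up to a constant, $G^s(x,x')=G(\Phi_sx,\Phi_sx')$ is the Green function of a uniformly elliptic operator $L_s=-\mathrm{div}(A_s\nabla)$, with $A_s$ symmetric and smooth in $(s,x)$. We claim that
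\begin{equation}\label{gs}
|\partial_s^\alpha\nabla_x^i\nabla_{x'}^jG^s(x,x')|\le C_{\alpha ij}\,r^{-3-i-j},\qquad r=|x-x'|.
\end{equation}
The map $s\mapsto L_s^{-1}$ is smooth with values in the bounded operators from $H^{-1}$ to $H^1_0$. Let $\chi$ be supported in $\Omega\cap B_{r/4}(x')$ and put $u_\alpha=\partial_s^\alpha L_s^{-1}\chi$. Then $\|u_\alpha\|_{10/3}\le C\|\chi\|_{10/7}$. In $\Omega\cap B_{r/2}(x)$ these functions vanish on $\Sigma$ and solve the triangular system
$$L_su_\alpha=-\sum_{0<\beta\le\alpha}\binom\alpha\beta(\partial_s^\beta L_s)u_{\alpha-\beta}.$$
Rescaled elliptic estimates up to the boundary, and induction on $|\alpha|$, give $|\nabla^iu_\alpha(x)|\le Cr^{-3/2-i}\|\chi\|_{10/7}$. By duality, the norm of $\partial_s^\alpha\nabla_x^iG^s(x,\cdot)$ in $L^{10/3}(\Omega\cap B_{r/4}(x'))$ is at most $Cr^{-3/2-i}$. The same local estimates in the variable $x'$ yield \eqref{gs}.

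Since $G$ vanishes when either point lies on $\Sigma$,
$$G_{k,n}=\frac{hh'}{k^{5}}\int_0^1\!\!\int_0^1(\partial_d\partial_{d'}G)\big(x(Y,\sigma h/k),\,x(Y+ne/k,\sigma'h'/k)\big)\,d\sigma\,d\sigma'.$$
The two points in the integrand are at distance at least $cn/k$. A derivative in $Y$ is a derivative in $s$, and costs nothing in \eqref{gs}. A derivative in $e$, $h$ or $h'$ is a spatial derivative multiplied by $O(n/k)$. This proves (i).

By the mean value property, $\tau(x)+\mathrm{avg}\,G(x,x')=8d^{-3}$, where $d=\dist(x,\Sigma)$ and the average is over the sphere $|x'-x|=d/2$. If $x=x(Y,d)$, the points of this sphere are $x'=x(Y+d\,u_1,d\,u_2)$, with $u_1,u_2$ smooth in $Y$, in $d\geq0$ and in the angular variable. So \eqref{gs} also bounds $\tau_k$ in every $C^m$.

Now dilate $\Omega$ about a boundary point. The rescaled functions $H(\cdot,x')$ are harmonic, positive, bounded by $|\cdot-x'|^{-3}$, and equal to this function on the boundary. By the maximum principle they converge to the regular part of the Green function of the half-space. The bounds already proved upgrade this convergence to (ii). In the half-space $\mathcal N=6|y-z|^{-5}$, so a dilation by $|y-z|^{-1}$, together with \eqref{gs}, gives (iii).
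\end{proof}

\subsection{The straight chain}
In this subsection $b=a^2$ and $r_n=n^2+b$.

\begin{lemma}\label{root}
Equation \eqref{astar} has a unique positive solution, and $1.6<a_*^2<1.75$.
\end{lemma}

\begin{proof}
The $n$-th term on the left has derivative $-\frac{15}2b\,r_n^{-7/2}<0$ with respect to $b$. For $n\ne0$ it is therefore less than $2|n|^{-3}$. At $b=1.6$ the terms with $|n|\le3$ add up to more than $4.87$, while the right-hand side is less than $4.81$. At $b=1.75$ the terms with $|n|\le2$ add up to less than $4.3<4(1+\frac18)$, so the left-hand side is the smaller one.
\end{proof}

For a sequence $\zeta=(\zeta_i)_{i\in\Z}$ with $\zeta_i=(\mu_i,h_i,e_i)\in\R^6$, let $e^{(n)}=\frac1n(e_0+\dots+e_{n-1})$ and
\begin{equation}\label{Linf}
L_\infty(Y,\zeta)=\kappa\mu_0h_0+\frac{\mu_0^2}{16h_0^3}-\sum_{n\ge1}\mu_0\mu_nG_{\infty,n}(Y,e^{(n)},h_0,h_n),
\end{equation}
$$\cP^\infty_i(Y,\zeta)=\sum_{j}\frac{\partial}{\partial\zeta_i}L_\infty(Y,\zeta_{j+\cdot}).$$
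On constant sequences, $L_\infty=f$ and $\cP^\infty_i=\nabla_\zeta f$, with $f$ as in \eqref{f}. The derivative of $\cP^\infty$ at the constant sequence $(\mu^*,h^*,e)$ is a convolution operator with summable kernel. Let $\widehat A(\theta)$ be its symbol, a continuous family of Hermitian $6\times6$ matrices.

\begin{lemma}\label{symbol}
The matrix $\widehat A(\theta)$ is invertible for every $\theta$. The $ee$-block of $\widehat A(0)^{-1}$ is $(\partial_e^2\cL)^{-1}$.
\end{lemma}

\begin{proof}
By scaling we may take $|e|=\kappa=1$, so that $2h^*=a:=a_*$. By conjugation and continuity it suffices to obtain uniform bounds for $0<\theta<\pi$. Set
$$\Gamma(y,a)=(y^2+a^2)^{-3/2},\qquad \psi(y)=y^{-3}-\Gamma(y,a)=\frac32\int_0^b(y^2+s)^{-5/2}ds .$$
For $y\ge1$, differentiation under the integral shows that $\psi$, $-\psi'$ and $\psi''$ are positive and increase with $b\le1.75$. They are bounded by $\frac32by^{-5}$, $\frac{15}2by^{-6}$ and $45by^{-7}$ respectively.

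We write $e_j=Y_{j+1}-Y_j$ and consider perturbations proportional to $e^{ij\theta}$. Let their amplitudes be $\mu^*\alpha$ for $\mu_j$, $\beta$ for $h_j$, and $\sigma$ for the component of $Y_j$ along $e$. We divide the second variation by $(\mu^*)^2$.

The components of $Y_j$ orthogonal to $e$ decouple. In the variables $e_j$ their symbol is
$$\sum_{n\ge1}\frac{-\psi'(n)}{n}\,\frac{1-\cos n\theta}{1-\cos\theta}\ \ge\ -\psi'(1)>0 .$$
In the variables $(\alpha,\beta,i\sigma)$ the second variation is the symmetric matrix with entries
\begin{align*}
A_{11}&=a^{-3}-2\sum_{n\ge1}\psi(n)\cos n\theta,&
A_{12}&=-3a\sum_{n\in\Z}r_n^{-5/2}\cos n\theta,\\
A_{13}&=-2\sum_{n\ge1}\psi'(n)\sin n\theta,&
A_{23}&=30a\sum_{n\ge1}nr_n^{-7/2}\sin n\theta,\\
A_{33}&=-2\sum_{n\ge1}\psi''(n)(1-\cos n\theta),
\end{align*}
$$A_{22}=\sum_{n\in\Z}(12b-3n^2)r_n^{-7/2}(1+\cos n\theta)+6\sum_{n\ge1}\frac{1-\cos n\theta}{n^5}.$$
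In $A_{12}$ the contribution $1/\mu^*$ of the first term of \eqref{Linf} has cancelled with $\sum_n\partial_a\Gamma(n,a)=-D'(a)$, because $\partial_hf=0$.

The amplitude of the longitudinal part of $e_j$ is $\chi=2\sin(\theta/2)\,i\sigma$, up to a factor of modulus one. In the variables $(\alpha,\beta,\chi)$ the matrix is continuous on $[0,\pi]$, and its last diagonal entry is at most $-\psi''(1)<0$. It therefore suffices to show that the form is uniformly positive on the plane
$$\chi=\tfrac25\cos(\theta/2)\,\alpha,\qquad\hbox{that is,}\qquad i\sigma=\tfrac15\cot(\theta/2)\,\alpha .$$
Then its signature is $(2,1)$ for all $\theta\in[0,\pi]$. With $x=\cos\theta$, the restriction to this plane has entries $B_{11}$, $B_{12}$ and $A_{22}$, where
$$B_{11}=A_{11}+(1+x)\Big(\frac{2A_{13}}{5\sin\theta}+\frac{A_{33}}{25(1-x)}\Big),\qquad
B_{12}=A_{12}+(1+x)\frac{A_{23}}{5\sin\theta}.$$

We use $1.6\le b\le1.75$, $\sum_{n\ge3}n^{-5}<0.0057$, $|\sin n\theta|\le n\sin\theta$ and $1-\cos n\theta\le n^2(1-x)$. Evaluation at the endpoints of the interval for $b$ gives
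$$0.76\le\psi(1)\le0.781,\qquad -\psi'(1)\ge2.72,\qquad \psi''(1)\le11.81,$$
$$\psi(2)\le0.053,\qquad -\psi'(2)\le0.112,\qquad \psi''(2)\le0.282,$$
and the tails satisfy
$$\sum_{n\ge3}\psi(n)\le0.015,\qquad\sum_{n\ge3}n|\psi'(n)|\le0.075,\qquad\sum_{n\ge3}n^2\psi''(n)\le0.45 .$$
Since $a^{-3}\ge0.431$, it follows that
$$A_{11}\ge0.295-2\psi(1)x,\qquad \frac{A_{33}}{1-x}\ge-27,\qquad \frac{A_{13}}{\sin\theta}\ge5.29+4|\psi'(2)|x .$$
For $x\ge0$ we obtain
$$B_{11}\ge0.295-1.562x+1.036(1+x)\ge0.8 ,$$
and for $x\le0$
$$B_{11}\ge0.295+1.52|x|+0.856(1-|x|)\ge1 .$$

Next, $a\,r_0^{-5/2}=b^{-2}\in[0.326,\,0.391]$, while
$$2a\sum_{n\ge1}r_n^{-5/2}\le2.646\,(0.0918+0.0135+0.0057)\le0.294 .$$
Hence $-2.06\le A_{12}\le0$. Also $r_1^{-7/2}\in[0.0289,\,0.0353]$ and $\sum_{n\ge2}n^2r_n^{-7/2}\le0.0154$, so that $0\le A_{23}/\sin\theta\le2.02$. Therefore $-2.06\le B_{12}\le0.81$.

Finally, in the first sum of $A_{22}$ the terms with $|n|=1,2$ are nonnegative, and those with $|n|\ge3$ are at least $-6|n|^{-5}$. Thus
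$$A_{22}\ge24\,b^{-5/2}-12\cdot0.0057\ge5.85 .$$
We conclude that $B_{11}A_{22}-B_{12}^2\ge4.68-4.25>0$, which proves invertibility.

At $\theta=0$ the symbol is the Hessian of $f$. Its $(\mu,h)$-block is invertible, since $A_{11}=-D(a_*)<0<A_{22}$ there. The Schur complement of this block is the Hessian in $e$ of the critical value \eqref{lagr}. This gives the last assertion.
\end{proof}

\section{The second reduction}

In this appendix we prove Proposition \ref{red}. We fix $\gamma\in\cK$ and work in its tubular coordinates, lifted so that $Y_{i+k}=Y_i+\bar e$. Put $e_i=k(Y_{i+1}-Y_i)$ and $\zeta_i=(\mu_i,h_i,e_i)$. The dependence on $\eta$ is not displayed.

\subsection{The equations}
By \eqref{split},
$$\cE_k=\frac1k\sum_{i\in\Z/k\Z}L_k(Y_i,\zeta_{i+\cdot}),$$
where
\begin{align*}
L_k(Y,\zeta)={}&\lambda\mu_0\,kG(\xi,x(Y,h_0/k))+\tfrac12\mu_0^2\tau_k(Y,h_0)-\tfrac34k^{-1/3}\mu_0^{4/3}\\
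&-\sum_{1\le n\le k/2}\mu_0\mu_nG_{k,n}(Y,e^{(n)},h_0,h_n),
\end{align*}
and the term $n=k/2$, if present, is counted with weight $\frac12$. By Lemma \ref{green}, each term converges in every $C^m$ to the corresponding term of \eqref{Linf}, the term with $k^{-1/3}$ tending to zero. Regarding $Y$ and $\zeta$ as independent, define
$$\cP_i=\sum_j\frac{\partial}{\partial\zeta_i}L_k(Y_j,\zeta_{j+\cdot})=(\cP_i^{\mu},\cP_i^h,\cP_i^e),\qquad \cF_i=\partial_YL_k(Y_i,\zeta_{i+\cdot}).$$
The terms of range $n$ depend on $\mu_i,h_i$ for two values of $j$, and on $e_i$ for $n$ values of $j$, each time with weight $1/n$. So Lemma \ref{green}(i) gives the following fact.

\smallskip
\noindent$(*)$ {\it As maps of $(\eta,Y,\zeta)$ in the supremum norms, $\cP$ and $\cF$ are bounded in $C^2$ uniformly in $k$. The terms of range $n>n_0$ contribute $O(n_0^{-4})$ to these bounds.}
\smallskip

A summation by parts gives
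\begin{equation}\label{grad}
\frac{\partial\cE_k}{\partial(\mu_i,h_i)}=\frac1k(\cP^\mu_i,\cP^h_i),\qquad
\frac{\partial\cE_k}{\partial Y_i}=\frac1k\cF_i+\cP^e_{i-1}-\cP^e_i .
\end{equation}
Let $I_m=\{i_m,\dots,i_{m+1}-1\}$. Given $\zeta$ and the nodes, define $Y_i=y_m+\frac1k\sum_{i_m\le j<i}e_j$ for $i\in I_m$. By \eqref{grad}, we obtain a partially critical configuration with nodes $\yy$ exactly when there are $p_0,\dots,p_{M-1}\in\R^4$ such that
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\cP^\mu_i=\cP^h_i=0,\qquad \cP^e_i-\frac1k\sum_{i_m<j\le i}\cF_j-p_m=0\qquad(i\in I_m),\\
&\frac1{|I_m|}\sum_{i\in I_m}e_i-\frac{k}{|I_m|}(y_{m+1}-y_m)=0 .
\end{aligned}\right.
\end{equation}
We write this system as $\mathcal T(\zeta,p)=0$. By $(*)$, the second derivatives of $\mathcal T$ in $(\zeta,p)$ are bounded uniformly in $k$ and $M$.

Let $\zeta^\gamma$ correspond to $z^\gamma$, and let $p^\gamma_m=\partial_e\cL(\gamma,\gamma')(m/M)$. Along $z^\gamma$, at $\eta=\eta_0$, we have
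$$\cP_i=(0,0,\partial_e\cL)+o(1),\qquad \cF_i=\partial_Y\cL+o(1),$$
where $\cL$ is evaluated at $(\gamma,\gamma')(i/k)$. Since $\gamma$ solves the Euler--Lagrange equation of $\cL$,
\begin{equation}\label{res}
\|\mathcal T(\zeta^\gamma,p^\gamma)\|\le C\big(|\eta-\eta_0|+M|\yy-\yy^\gamma|\big)+o(1).
\end{equation}

\subsection{The linearized system}
We claim that, for fixed large $M$ and all large $k$, the derivative $D\mathcal T(\zeta^\gamma,p^\gamma)$ at $(\eta,\yy)=(\eta_0,\yy^\gamma)$ has an inverse bounded independently of $k$ and $M$.

The dependence of $Y$ on $\zeta$, and the sums of the $\cF_j$, contribute $O(1/M)$ to this derivative. Up to an error $O(1/M)+o(1)$ in norm, we thus have to solve
\begin{equation}\label{lin}
(\mathcal A\dot\zeta)_i-(0,0,\dot p_m)=u_i\quad(i\in I_m),\qquad \frac1{|I_m|}\sum_{i\in I_m}\dot e_i=v_m,
\end{equation}
where $\mathcal A=D_\zeta\cP$ is evaluated along $z^\gamma$.

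Let $(A_n(t))_{n\in\Z}$ be the convolution kernel of Lemma \ref{symbol} at $(\gamma,\gamma')(t)$. By $(*)$ and Lemma \ref{green}(ii), the operator $\mathcal A$ differs by $o(1)$ in norm from $u\mapsto(\sum_nA_n(i/k)u_{i+n})_i$. By Lemma \ref{symbol} and Wiener's lemma, $A(t)$ has a convolution inverse $B(t)\in\ell^1(\Z)$, which depends continuously on $t$. Define
$$(\mathcal Bu)_i=\sum_nB_n(i/k)u_{i+n}.$$
Uniform continuity of $B$, and uniform summability of the kernels, give $\mathcal A\mathcal B=\mathrm{Id}+o(1)$. As these are square matrices, $\mathcal A$ is invertible and $\mathcal A^{-1}=\mathcal B+o(1)$.

We solve the first equation of \eqref{lin} for $\dot\zeta$ and insert the result into the second. The proportion of indices of $I_m$ within a fixed distance from its ends tends to zero as $k\to\infty$. Also $\sum_nB_n(t)=\widehat A(0)^{-1}$. By the last part of Lemma \ref{symbol}, the second equation becomes
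$$\big(\partial_e^2\cL(\gamma,\gamma')(m/M)\big)^{-1}\dot p_m+R_m\dot p=v_m+O(\|u\|),$$
with $\|R_m\|\le\omega_M+o(1)$ and $\omega_M\to0$ as $M\to\infty$. Since $\partial_e^2\cL$ is uniformly positive definite along $\gamma$, the claim follows.

\subsection{Proof of (a) and (b)}
Fix such an $M$, large enough also that $2L/M$ is smaller than the injectivity radius of $g_{\xi_0}$. We apply the contraction mapping theorem, using the claim, $(*)$ and \eqref{res}. It provides $\delta>0$ with the following property. For $(\eta,\yy)$ near $(\eta_0,\yy^\gamma)$ and $k$ large, there is exactly one partially critical configuration with nodes $\yy$ and $\|z-z^\gamma\|<\delta$. This configuration is smooth in $(\eta,\yy)$ and satisfies the estimate in (b). An element of the kernel of the Hessian at fixed nodes would give an element of the kernel of $D\mathcal T$, so this Hessian is nondegenerate.

The constants are uniform in $\gamma\in\cK$. If $\yy^\gamma$ and $\yy^{\tilde\gamma}$ are close, then so are $z^\gamma$ and $z^{\tilde\gamma}$, uniformly in $k$. By uniqueness, the local solutions agree on a sufficiently small neighbourhood $\mathcal U$ of $\{\eta_0\}\times\cK_M$. This defines $z_k$.

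\subsection{Proof of (c)}
Partial criticality gives $\nabla_\eta F_k=\partial_\eta\cE_k$, which is bounded. For the derivative in $\yy$, we show that every sequence $k\to\infty$, $(\eta_k,\yy_k)\to(\eta,\yy)$, has a subsequence along which $\nabla_\yy F_k(\eta_k,\yy_k)\to\nabla_\yy F(\eta,\yy)$.

Along a subsequence, the piecewise linear interpolations of $i/k\mapsto Y_i$ converge uniformly to a Lipschitz curve $\bar Y(t)$. By \eqref{sys}, the functions $i/k\mapsto\cP^e_i$ are uniformly Lipschitz on each $I_m/k$. So we may assume that they converge uniformly to a function $p(t)$ on each interval $(\frac mM,\frac{m+1}M)$.

Let $t$ lie in such an interval and let $i/k\to t$. By $(*)$, any pointwise limit $\zeta^\infty$ of the shifted sequences $\zeta_{i+\cdot}$ solves
\begin{equation}\label{lim}
\cP^\infty_n(\bar Y(t),\zeta^\infty)=(0,0,p(t))\qquad\hbox{for all }n\in\Z .
\end{equation}
By (b), if $\mathcal U$ is small, $\zeta^\infty$ lies in a small $\ell^\infty$-ball around the constant sequence associated with $(\gamma,\gamma')(t)$. The derivative of $\cP^\infty$ at that constant sequence is invertible on $\ell^\infty(\Z)$, by Lemma \ref{symbol} and Wiener's lemma. Hence \eqref{lim} has at most one solution in this ball. Shifts of a solution are again solutions, so $\zeta^\infty$ is constant.

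Equation \eqref{lim} now says that $\zeta^\infty=(\mu^*,h^*,e(t))$, where
$$\partial_e\cL(\bar Y(t),e(t))=p(t).$$
Strict convexity of $\cL$ in $e$ determines $e(t)$ uniquely. Thus $e_i\to e(t)$ and $\cF_i\to\partial_Y\cL(\bar Y(t),e(t))$ whenever $i/k\to t$. Dominated convergence in the definition of $Y_i$ and in \eqref{sys} gives
$$\bar Y'=e,\qquad p'=\partial_Y\cL(\bar Y,\bar Y').$$
So on each interval $\bar Y$ is a geodesic of $g_\xi$ from $y_m$ to $y_{m+1}$. It is shorter than the injectivity radius, and hence minimizing. Finally, by \eqref{grad} and the first variation formula,
$$\frac{\partial F_k}{\partial y_m}=\frac1k\cF_{i_m}+\cP^e_{i_m-1}-\cP^e_{i_m}\longrightarrow p\big(\tfrac mM-0\big)-p\big(\tfrac mM+0\big)=\frac{\partial F}{\partial y_m}.$$
This completes the proof of Proposition \ref{red}. \hfill$\Box$

\end{document}
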